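\documentclass[11pt]{amsart}

\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
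\newcommand{\Lbar}{\overline{L}}

\begin{document}

\title{Essential dimension of moduli of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brosnan, Reichstein and Vistoli
that determines the essential dimension of $\cM_{g,n}$ and $\Mbar_{g,n}$
in characteristic~$0$, for all $g$ and $n$. The upper bounds in the stable
range come from rigidifying a curve by a normal vector. The exceptional
lower bounds come from explicit curves and a congruence for Euler
characteristics. The proof uses no genericity theorem, no gerbes, and no
quoted result on essential or canonical dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $0$ and an algebraic closure $\kbar$.

\begin{definition}
Let $\cX$ be a stack over $k$, let $L/k$ be a field extension, and let
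$\xi\in\cX(L)$. A subfield $F\subseteq L$ containing $k$ is a \emph{field of
definition} of $\xi$ if $\xi$ is isomorphic to the pullback of an object of
$\cX(F)$. We write $\ed\xi$ for the least value of $\trdeg_k F$ among such
fields. The \emph{essential dimension} $\ed\cX$ is the supremum of $\ed\xi$
over all $L$ and $\xi$.
\end{definition}

Let $\cM_{g,n}$ and $\Mbar_{g,n}$ be the stacks over $k$ of smooth and of
stable curves of genus $g$ with $n$ ordered marked points. Their essential
dimension counts the parameters needed to write down an arbitrary such
curve. It was found by Brosnan, Reichstein and Vistoli \cite{BRV07}; see
also \cite[Theorem~1.2]{BRV11}. Our purpose is to give a simpler proof of
their result.

\begin{theorem}[Brosnan--Reichstein--Vistoli]\label{t.main}
We have
\[
\ed\cM_{g,n}=
\begin{cases}
2 & \text{if $(g,n)=(0,0)$ or $(1,1)$,}\\
0 & \text{if $(g,n)=(0,1)$ or $(0,2)$,}\\
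+\infty & \text{if $(g,n)=(1,0)$,}\\
5 & \text{if $(g,n)=(2,0)$,}\\
3g-3+n & \text{in all other cases.}
\end{cases}
\]
If $2g-2+n>0$, then $\ed\Mbar_{g,n}=\ed\cM_{g,n}$.
\end{theorem}

The earlier proofs known to us rest on two general theorems. The first is the
\emph{genericity theorem}, by which the essential dimension of a smooth
Deligne--Mumford stack can be read off from its generic gerbe. In
\cite{BRV07} it is proved by induction on codimension and descent over
discrete valuation rings. In \cite{BRV11} and \cite{RV} it is proved by
deformation to the normal bundle, together with a specialization theorem
for gerbes. The shortest proof we know, by Bresciani and Vistoli \cite{BV1},
is an induction on codimension based on their valuative criterion with root
stacks \cite{BV2}. The second general theorem says that the essential
dimension of a $\mu_{p^m}$-gerbe is its index. It depends on Karpenko's
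incompressibility theorem for Brauer--Severi varieties
\cite[Theorem~2.1]{Ka}.

We use neither theorem, and we do not reprove them. Theorem~\ref{t.main}
does not require comparing a special curve with the generic one: it is
enough to bound the essential dimension of each curve by the dimension of a
suitable algebraic space. This leads to the following statement.

\begin{theorem}\label{t.upper}
Let $\cX$ be a smooth, connected, separated Deligne--Mumford stack of finite
type over $k$. Let $\cE$ be a vector bundle of rank $r\ge0$ on $\cX$, and
suppose that the automorphism group of a geometric generic point acts
faithfully on the fiber of $\cE$. Then
\[
\ed\cX\le\dim\cX+r.
\]
\end{theorem}

This could be deduced from the genericity theorem, but it has a direct proof
with no degeneration, valuation or induction. For $r=0$, the automorphism
group of an object acts faithfully on the normal space to its closure. A
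general normal vector therefore turns the object into a point of an
algebraic space of dimension $\dim\cX$. Taking $\cE$ to be zero or the Hodge
bundle gives the sharp upper bound for every $\Mbar_{g,n}$.

For the exceptional lower bounds we work with individual curves. One
explicit conic, visibly without rational points, settles both $(0,0)$ and
$(2,0)$. The case $(1,0)$ needs incompressibility only in prime degree, and
there we prove it by taking the Euler characteristic of a Koszul complex.

Several ideas below are borrowed. Lifting an object to the normal bundle of
its closure is a step in the proofs of genericity in \cite[\S6]{BRV11} and
\cite{RV}. What we add is that, once $\cX$ is replaced by the total space of
$\cE$, this step is the entire proof. Lemma~\ref{l.rigid} is the usual bound
by a faithful representation (see \cite{BR} for groups and \cite[\S2]{Ya}
for gerbes), and Lemma~\ref{l.tangent} is Cartan's classical argument. Our
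use of a valuation in genus $2$ is adapted from the proof of
\cite[Theorem~4.1]{BRV11}, and the conic obstruction in genus $2$ goes back
to Mestre \cite{Me}. The Tate curve and its cyclic algebra are taken from
\cite[\S10]{BRV07}. Finally, Zainoulline \cite{Za} and Haution \cite{Ha}
obtain incompressibility from a general degree formula for $\chi(\cO)$,
proved by algebraic cobordism or Rost's degree formula in \cite{Za} and by
Grothendieck--Riemann--Roch in \cite{Ha}. We use the same invariant, but
need only a familiar divisibility property of twisted sheaves
(cf.\ \cite[\S8.4]{Qu} and \cite{Ko}).

\subsection*{Description of contents}
\S\ref{s.gen} contains two elementary lemmas on fields of definition.
Theorem~\ref{t.upper} is proved in \S\ref{s.upper}. In \S\ref{s.curves} we
prove Theorem~\ref{t.main} for $(g,n)\ne(1,0)$. The remaining case is
treated in \S\ref{s.tate}, using the result on Brauer--Severi varieties
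proved in \S\ref{s.bs}.

\subsection*{Notation}
All fields contain $k$. Curves are projective and geometrically connected,
and algebraic spaces are separated. If $\xi$ is an object of a
Deligne--Mumford stack over a field $L$, then $G_\xi$ denotes the finite
group of automorphisms of $\xi_{\Lbar}$. If $\cV$ is a vector bundle on the
stack, its fiber $\cV_\xi$ is an $L$-vector space, and $G_\xi$ acts on
$\cV_\xi\otimes_L\Lbar$. We call $\cV$ \emph{faithful at $\xi$} if this
action is faithful.

\section{Generalities}\label{s.gen}

\begin{lemma}\label{l.points}
Let $Y$ be an algebraic space of finite type over a field $F$, and let $L/F$
be a field extension.
\begin{enumerate}[\upshape(a)]
\item Every $L$-point of $Y$ is defined over a field
$F\subseteq F'\subseteq L$ with $\trdeg_FF'\le\dim Y$.
\item If $Y$ is finite over $F$ and $F$ is algebraically closed in $L$, then
$Y(F)=Y(L)$.
\end{enumerate}
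\end{lemma}

\begin{proof}
For (a), stratify $Y$ by schemes and let $F'$ be the residue field at the
image of the point. Part (b) is the case of dimension $0$.
\end{proof}

Replacing a field of definition $F\subseteq L$ by its algebraic closure in
$L$ does not change its transcendence degree. In proving lower bounds we may
therefore assume that $F$ is algebraically closed in $L$. If $L$ contains
$\kbar$, then so does such an $F$.

\begin{lemma}\label{l.rigid}
Let $\cZ$ be a separated Deligne--Mumford stack of finite type over $k$, and
let $\cV$ be a vector bundle on $\cZ$ that is faithful at $\xi\in\cZ(L)$.
Then $\ed\xi\le\dim\cZ+\rank\cV$.
\end{lemma}

\begin{proof}
Each element $\gamma\ne1$ of $G_\xi$ has a proper subspace of fixed vectors
in $\cV_\xi\otimes_L\Lbar$. Since $L$ is infinite, some $v\in\cV_\xi$ lies in
none of these subspaces. Then $(\xi,v)$ is an $L$-point of the total space
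of $\cV$ with trivial geometric automorphism group.

The inertia of the total space is finite and unramified, so the complement
of its identity section has closed image. Hence the points with trivial
automorphism group form an open substack with trivial inertia, that is, an
algebraic space. Its dimension is at most $\dim\cZ+\rank\cV$. Apply
Lemma~\ref{l.points}(a), and note that a field of definition of $(\xi,v)$ is
also one of $\xi$.
\end{proof}

\section{An upper bound for smooth Deligne--Mumford stacks}\label{s.upper}

In this section we prove Theorem~\ref{t.upper}. We use the standard local
description of a separated Deligne--Mumford stack of finite type over a
field: if $\xi$ is a geometric point, then over some \'etale neighborhood of
its image in the coarse moduli space the stack has the form $[U/G_\xi]$,
with $U$ a scheme \cite[Theorem~11.3.1]{Ol}.

\begin{lemma}\label{l.tangent}
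Let $\cX$ be a smooth, connected, separated Deligne--Mumford stack of finite
type over $k$, with tangent bundle $T\cX$ and geometric generic point
$\eta$. For every $\xi\in\cX(L)$, the kernel of the action of $G_\xi$ on
$(T\cX)_\xi\otimes_L\Lbar$ has order $|G_\eta|$.
\end{lemma}

\begin{proof}
Put $G=G_\xi$. The local description gives an \'etale morphism
$[U/G]\to\cX_{\Lbar}$ and a point $u\in U(\Lbar)$ over $\xi$. This morphism
is a base change of a morphism of algebraic spaces, so it preserves
automorphism groups. In particular $G$ fixes $u$, and the representation in
question is $T_uU$. Replacing the smooth scheme $U$ by the component
containing $u$, we may assume that it is integral. Its generic point lies
over that of $\cX$. Thus $G_\eta$ is isomorphic to the kernel of the action
of $G$ on the function field of $U$, or equivalently on $\cO_{U,u}$.

It remains to see that an element $\gamma$ acting trivially on
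$\mathfrak m_u/\mathfrak m_u^2$ acts trivially on $\cO_{U,u}$. On each
$\cO_{U,u}/\mathfrak m_u^j$ it is unipotent and of finite order, hence
trivial in characteristic $0$. Since $\bigcap_j\mathfrak m_u^j=0$, we are
done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
The total space of $\cE$ is a smooth, connected, separated Deligne--Mumford
stack of dimension $\dim\cX+r$ whose generic automorphism group is trivial.
Every object of $\cX$ lifts to it by the zero section, and a field of
definition of the lift is one of the object. So we may assume that $r=0$,
that is, $G_\eta=1$.

Let $\xi\in\cX(L)$, and let $\cZ\subseteq\cX$ be the reduced closure of its
image. As $k$ is perfect, $\cZ$ is generically smooth. After removing the
singular locus of $\cZ$ from $\cX$, we have an exact sequence of vector
bundles on $\cZ$,
\[
0\longrightarrow T\cZ\longrightarrow T\cX|_{\cZ}\longrightarrow\cN
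\longrightarrow0 .
\]
Consider the three fibers at $\xi_{\Lbar}$ as representations of $G_\xi$. The
middle one is faithful, by Lemma~\ref{l.tangent} applied to $\cX$. The left
one is trivial, by Lemma~\ref{l.tangent} applied to $\cZ$, because $\xi$ is a
generic point of $\cZ$. The sequence of representations splits by Maschke's
theorem, so $\cN$ is faithful at $\xi$. Lemma~\ref{l.rigid} now gives
\[
\ed\xi\le\dim\cZ+\rank\cN=\dim\cX.\qedhere
\]
\end{proof}

\section{The stacks $\cM_{g,n}$ for $(g,n)\ne(1,0)$}\label{s.curves}

Suppose first that $2g-2+n>0$. Then $\Mbar_{g,n}$ is a smooth, proper,
connected Deligne--Mumford stack of dimension $3g-3+n$, in which $\cM_{g,n}$
is open and dense \cite{DM,Kn}. Classically, its generic automorphism group
is trivial unless $(g,n)$ is $(1,1)$ or $(2,0)$. In these two cases the group
is generated by an involution with quotient $\PP^1$. This involution acts by
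$-1$ on regular differentials, so the Hodge bundle, which has fibers
$\HH^0(C,\omega_C)$ and rank $g$, is faithful at the generic point. Hence
Theorem~\ref{t.upper} gives the last inequality in
\begin{equation}\label{e.bounds}
3g-3+n\ \le\ \ed\cM_{g,n}\ \le\ \ed\Mbar_{g,n}\ \le\
\begin{cases}
2&\text{if $(g,n)=(1,1)$,}\\
5&\text{if $(g,n)=(2,0)$,}\\
3g-3+n&\text{otherwise.}
\end{cases}
\end{equation}
The middle inequality holds because smoothness descends along field
extensions. For the first, take a curve lying over the generic point of the
coarse moduli space. Each of its fields of definition contains the function
field of that space.

To finish the cases with $(g,n)\ne(1,0)$, we must treat genus $0$ with
$n\le2$ and prove the lower bounds for $(1,1)$ and $(2,0)$. We begin with a
conic that will be used twice.

\begin{lemma}\label{l.conic}
Let $K=\kbar(a,b,c)$, where $a,b,c$ are independent variables. The smooth
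conic
\[
P\colon\quad ax^2+by^2+cz^2+xy+yz+zx=0
\]
has no $K$-point.
\end{lemma}

\begin{proof}
Let $x,y,z\in\kbar[a,b,c]$ be not all zero, and let $m$ be the largest of
their degrees. Order monomials by degree and then lexicographically. The
nonzero polynomials among $ax^2$, $by^2$, $cz^2$ have distinct leading
monomials, since the exponents differ modulo $2$. The largest of these
monomials has degree $2m+1$, so $xy+yz+zx$ cannot cancel it.
\end{proof}

\begin{proposition}\label{p.zero}
We have $\ed\cM_{0,0}=2$ and $\ed\cM_{0,1}=\ed\cM_{0,2}=0$.
\end{proposition}

\begin{proof}
A smooth curve of genus $0$ is a conic $\alpha x^2+\beta y^2+z^2=0$, so it
descends to $k(\alpha,\beta)$. If $P$ descended to a subfield of $K$ of
transcendence degree at most $1$ over $\kbar$, it would have a rational
point by Tsen's theorem. Thus $\ed\cM_{0,0}=2$. With one or two marked
points, the curve is $(\PP^1,0)$ or $(\PP^1,0,\infty)$, and descends to $k$.
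\end{proof}

\begin{proposition}\label{p.elliptic}
We have $\ed\cM_{1,1}\ge2$.
\end{proposition}

\begin{proof}
Consider the elliptic curve $y^2=x^3+t^2x+st^3$ over $k(s,t)$. A model over a
subfield $F$ has an equation $y^2=x^3+\alpha x+\beta$, where $\alpha=u^4t^2$
and $\beta=u^6st^3$ for some $u\in k(s,t)^*$. So $F$ contains
$\beta^2/\alpha^3=s^2$ and $\beta/\alpha=u^2st$. The latter element has odd
order at $t=0$, and is therefore transcendental over $k(s)$.
\end{proof}

\begin{proposition}\label{p.two}
We have $\ed\cM_{2,0}\ge5$.
\end{proposition}

\begin{proof}
Let $P/K$ be as in Lemma~\ref{l.conic}, and let $\Delta\subset P$ be the
reduced divisor of degree $6$ cut out by $xyz=0$. Let $N=M_{0,6}/S_6$ be the
coarse moduli space over $\kbar$ of smooth genus $0$ curves with a reduced
divisor of degree $6$. The map $\Spec K\to N$ defined by $(P,\Delta)$ is
dominant. Indeed, six general points on a conic over $\kbar$ are cut out by
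three nonconcurrent chords, which we may take as the coordinate lines; and
in the equation of a general conic the coefficients of $xy$, $yz$, $zx$ can
be made equal to $1$ by rescaling the coordinates. Since $\dim N=3$, it
follows that $K$ is algebraic over $\kbar(N)$.

Put $L=K(P)$, so that $P_L\simeq\PP^1_L$. Choose $e\in P(L)$ and a rational
function $f$ on $P_L$ with divisor $\Delta_L-6e$. Let $t$ be a new variable,
and let $C$ be the smooth double cover of $P_{L(t)}$ given by
\[
w^2=tf .
\]
It is branched along $\Delta$, so it has genus $2$. Suppose that $C$ has a
model $C_0$ over a subfield $F$ that is algebraically closed in $L(t)$. We
show in three steps that $\trdeg_kF\ge5$.

\smallskip
\emph{Step 1: the double cover descends to $F$.}
The canonical map $C_0\to\PP^1_F$ is a double cover, branched along a divisor
$\Delta_0$. By uniqueness of the hyperelliptic involution, there is an
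isomorphism $\sigma\colon(\PP^1,\Delta_0)_{L(t)}\to(P,\Delta)_{L(t)}$
compatible with the two covers. So $\Spec L(t)\to N$ factors through
$\Spec F$. Hence $F$ contains $\kbar(N)$, and therefore $K$. The $F$-scheme
of isomorphisms between the two pairs is finite, so $\sigma$ is defined over
$F$ by Lemma~\ref{l.points}(b). Thus $P(F)\ne\emptyset$, and $C_0$ is a cover
$w^2=h$ of $P_F$. Here $h$ is a rational function on $P_F$, and $h=tfu^2$
for some rational function $u$ on $P_{L(t)}$.

\smallskip
\emph{Step 2: the $t$-adic valuation $\nu$ of $\Lbar(t)$ is nontrivial on
$F$.}
Take $\Kbar\subseteq\Lbar$. The set $P(\Kbar)$ is infinite, so it contains a
point $o$ which is not a zero or pole of $f$ or $u$. Since
$f(o)\in\Lbar^{\,*}$, the element $h(o)=tf(o)u(o)^2$ has odd valuation. But
$h(o)$ lies in $F\Kbar$, which is algebraic over $F$. So $\nu$ cannot be
trivial on $F$.

\smallskip
\emph{Step 3: the residue field.}
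The residue field $R$ of $\nu|_F$ satisfies $K\subseteq R\subseteq L$. An
$F$-point of the projective curve $P$ specializes to an $R$-point, so
$R\ne K$ by Lemma~\ref{l.conic}. As $K$ is algebraically closed in $L$, we
get $\trdeg_kR=4$. Lifts of a transcendence basis of $R/k$, together with a
uniformizer of $\nu|_F$, are algebraically independent over $k$. Hence
$\trdeg_kF\ge5$.
\end{proof}

\section{Brauer--Severi varieties of prime degree}\label{s.bs}

Let $A$ be a central division algebra of prime degree $p$ over a field $K$.
Its Brauer--Severi variety $X$ parametrizes the right ideals of $A$ of
dimension $p$. It is a form of $\PP^{p-1}$, and an extension $F/K$ splits $A$
if and only if $X(F)\ne\emptyset$; see \cite[\S1.C]{KMRT}. Let
$\cI\subset A\otimes_K\cO_X$ be the tautological bundle of right ideals. If
$A_{\Kbar}=\operatorname{End}(V)$, the ideal corresponding to a line
$\ell\subset V$ is $\operatorname{Hom}(V,\ell)$. Hence
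$\cI_{\Kbar}\simeq\cO(-1)^{\oplus p}$.

The following is the prime degree case of Karpenko's theorem. We prove it
directly.

\begin{proposition}\label{p.bs}
If a field $F$ with $K\subseteq F\subseteq K(X)$ splits $A$, then
$\trdeg_KF=p-1$.
\end{proposition}

\begin{proof}
An $F$-point of $X$ gives a rational map $X\dashrightarrow X$ whose image has
dimension at most $\trdeg_KF$. Let $\Gamma\subset X\times X$ be the closure
of its graph. The first projection $\Gamma\to X$ has degree $1$, and we must
show that the second is dominant. So it suffices to prove that, for either
projection $\pi$,
\begin{equation}\label{e.degree}
\deg\pi\equiv\chi(\Gamma,\cO_\Gamma)\pmod p,
\end{equation}
where $\deg\pi=0$ if $\pi$ is not dominant.

Put $\chi_i=\chi(\Gamma_{\Kbar},\pi^*\cO(-i))$. Choose $x\in X(\Kbar)$ such
that $\pi$ is finite and flat over a neighborhood of $x$; the fiber may be
empty. The point $x$ is cut out by $p-1$ linear forms. Their Koszul complex
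pulls back to a resolution of the structure sheaf of $\pi^{-1}(x)$, so
\[
\deg\pi=\sum_{i=0}^{p-1}(-1)^i\binom{p-1}{i}\chi_i .
\]

Let $0<i<p$. The class of $A$ has order $p$ in $\Br K$, so the algebra
$A^{\otimes i}$, of degree $p^i$, is not split. The dimension of a module
over a central simple algebra is a multiple of the degree times the index.
Thus every finite-dimensional $A^{\otimes i}$-module has dimension divisible
by $p^{i+1}$. The cohomology groups of $\pi^*\cI^{\otimes i}$ are such
modules, so $p^{i+1}$ divides
\[
\chi(\Gamma,\pi^*\cI^{\otimes i})=p^i\chi_i .
\]
Hence $p\mid\chi_i$ for $0<i<p$, and \eqref{e.degree} follows.
\end{proof}

\section{Torsors under the Tate curve and the stack $\cM_{1,0}$}
\label{s.tate}

Let $E$ be the Tate curve over $K_0=\kbar(\!(q)\!)$. It is an elliptic curve
with a Galois-equivariant isomorphism
$E(\Kbar_0)\simeq\Kbar_0^{\,*}/q^{\ZZ}$; see \cite{Ta}. For a prime $p$, the
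group $E[p]$ is therefore generated by $\mu_p$ and $q^{1/p}$. This gives an
exact sequence
\begin{equation}\label{e.tate}
0\longrightarrow\mu_p\longrightarrow E[p]\longrightarrow\ZZ/p
\longrightarrow0,
\end{equation}
whose connecting map $\partial$ sends $1\in\ZZ/p$ to the Kummer class $(q)$.

Let $K=K_0(t)$, and let $\theta\in\HH^1(K,\ZZ/p)$ be a character defining the
cyclic extension $K_0(\tau)/K$, where $\tau^p=t$.

\begin{lemma}\label{l.division}
The class $\partial\theta\in\HH^2(K,\mu_p)\subseteq\Br K$ is represented by a
division algebra $A$ of degree $p$.
\end{lemma}

\begin{proof}
Up to sign, $\partial\theta=(q)\cup\theta$ is the class of the cyclic algebra
$(\theta,q)$ of degree $p$. This is a division algebra unless $q$ is a norm
from $K_0(\tau)$; see \cite[\S4.7]{GS}. Suppose that
$q=\prod_{\zeta^p=1}\varphi(\zeta\tau)$ with $\varphi\in K_0(\tau)$. Then
$\varphi$ has order $0$ at $\tau=0$, and $q=\varphi(0)^p$. But $q$ is not a
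$p$-th power in $K_0$.
\end{proof}

\begin{proposition}\label{p.one}
For every prime $p$ there is a smooth curve $C$ of genus $1$ over an
extension of $k$ with $\ed C\ge p-2$. Hence $\ed\cM_{1,0}=+\infty$.
\end{proposition}

\begin{proof}
Put $E'=E/\mu_p$, and let $\delta\in\HH^1(K,E')$ be the image of $\theta$
under the inclusion $\ZZ/p=E[p]/\mu_p\subset E'$. For every extension $F/K$
we have an exact sequence
\[
\HH^1(F,E)\xrightarrow{\ \rho\ }\HH^1(F,E')\longrightarrow\HH^2(F,\mu_p).
\]
By comparison with \eqref{e.tate}, the second map sends $\delta_F$ to
$(\partial\theta)_F$. Thus
\begin{equation}\label{e.lift}
\delta_F\text{ lies in the image of }\rho
\quad\Longleftrightarrow\quad F\text{ splits }A.
\end{equation}
Let $L=K(X)$, where $X$ is the Brauer--Severi variety of $A$. Since $L$
splits $A$, there is an $E$-torsor $C$ over $L$ with $\rho[C]=\delta_L$.

Let $d$ be the essential dimension of $C$ as a curve of genus $1$. Take a
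field of definition of transcendence degree $d$ over $k$, adjoin $K$, and
pass to the algebraic closure in $L$. We obtain a field
$K\subseteq F\subseteq L$, algebraically closed in $L$, such that
$\trdeg_KF\le d$ and the curve $C$ has a model $C_0$ over $F$.

The curve $C_0$ is a torsor under its Jacobian $J$. The action of $E_L$ on
$C$ comes from an isomorphism of elliptic curves $E_L\simeq J_L$. The scheme
of isomorphisms between two elliptic curves is finite, so this isomorphism
is defined over $F$ by Lemma~\ref{l.points}(b). Hence $C_0$ is an $E$-torsor
over $F$, and $[C_0]_L=[C]$.

The class $\rho[C_0]-\delta_F\in\HH^1(F,E')$ vanishes over $L$. It is
therefore represented by an $E'$-torsor with an $L$-point. This torsor has
dimension $1$, so by Lemma~\ref{l.points}(a) it has a point over a field
$F\subseteq F'\subseteq L$ with $\trdeg_FF'\le1$. Then
$\delta_{F'}=\rho[C_0]_{F'}$, and $F'$ splits $A$ by \eqref{e.lift}.
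Proposition~\ref{p.bs} gives
\[
p-1=\trdeg_KF'\le d+1.\qedhere
\]
\end{proof}

Theorem~\ref{t.main} now follows from \eqref{e.bounds} and
Propositions~\ref{p.zero}, \ref{p.elliptic}, \ref{p.two} and~\ref{p.one}.

\end{document}
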